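\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\K{\mathcal{K}}
\newcommand\R{\mathcal{R}}
\newcommand\ad{\mathop{\mathrm{ad}}\nolimits}
\newcommand\Pain[1]{{\mathrm P}_{\mathrm{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Continuants and quantum Painlev\'e systems\\ of type $A_l^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of H.~Nagoya's theorem on the Hamiltonian form and the
affine Weyl group symmetry of the quantum Painlev\'e systems of type
$A_l^{(1)}$. For $l\ge 2$, the Hamiltonian is, up to a central term, a
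coefficient of the matching polynomial of a cycle with noncommuting vertex
weights. Cutting the cycle expresses this polynomial by continuants. The
equations of motion and their symmetry then follow from Euler's three-term
recurrence, for even and odd $l$ together.
\end{abstract}

\tableofcontents

\section{Introduction}

K.~Okamoto showed that the Painlev\'e equations $\Pain{II},\ldots,\Pain{VI}$
are Hamiltonian systems on which affine Weyl groups act by B\"acklund
transformations. Higher order analogues of $\Pain{IV}$ and $\Pain{V}$ appeared
as the periodic dressing chains of A.~P.~Veselov and A.~B.~Shabat \cite{VS},
and their symmetry was studied by V.~E.~Adler \cite{Adler}. M.~Noumi and
Y.~Yamada \cite{NY} obtained such systems in a symmetric form of type
$A_l^{(1)}$, together with polynomial Hamiltonians. H.~Nagoya \cite{N1} proved
that these systems, as well as $\Pain{II}$, can be canonically quantized
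without losing the symmetry. The purpose of this paper is to derive his result
from the three-term recurrence for continuants.

We first state the result. For $l\ge 1$, let $\R_l$ be the $\C$-algebra
generated by central elements $\alpha_0,\ldots,\alpha_l,h$ and by elements
$f_i$ as follows. For $l=1$ we take $f_0,f_1,f_2$ with
\begin{equation}\label{rel1}
[f_1,f_0]=2hf_2,\qquad [f_0,f_2]=[f_2,f_1]=h.
\end{equation}
For $l\ge 2$ we take $f_0,\ldots,f_l$ with
\begin{equation}\label{rel2}
[f_i,f_{i+1}]=h,\qquad [f_i,f_j]=0\quad (j\ne i\pm1),
\end{equation}
and in this case we read subscripts in $\Gamma=\Z/(l+1)\Z$. We write $\K_l$ for
the skew field of fractions of $\R_l$, and $k=\alpha_0+\cdots+\alpha_l$.
The following are Theorems 1.1 and 1.2 of \cite{N1}.

\begin{theorem}\label{thm1}
The derivation $\partial$ of $\K_l$ attached to the Hamiltonian $H_0$ in
Definition \ref{def:der} annihilates $h$ and all $\alpha_i$, and it takes the
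following values on the $f_i$.

(0) If $l=1$, then
\begin{equation}\label{eq0}
\begin{gathered}
\partial f_0=f_0f_2+f_2f_0+\alpha_0,\qquad
\partial f_1=-f_1f_2-f_2f_1+\alpha_1,\\
\partial f_2=f_1-f_0.
\end{gathered}
\end{equation}

(1) If $l=2n$, $n\ge1$, then
\begin{equation}\label{eq1}
\partial f_i=f_i\Bigl(\sum_{r=1}^n f_{i+2r-1}\Bigr)
-\Bigl(\sum_{r=1}^n f_{i+2r}\Bigr)f_i+\alpha_i.
\end{equation}

(2) If $l=2n+1$, $n\ge1$, then
\begin{align}
\partial f_i={}&f_i\Bigl(\sum_{1\le r\le s\le n}f_{i+2r-1}f_{i+2s}\Bigr)
-\Bigl(\sum_{1\le r\le s\le n}f_{i+2r}f_{i+2s+1}\Bigr)f_i\nonumber\\
&+\Bigl(\frac k2-\sum_{r=1}^n\alpha_{i+2r}\Bigr)f_i
+\alpha_i\sum_{r=1}^n f_{i+2r}.\label{eq2}
\end{align}
\end{theorem}

\begin{theorem}\label{thm2}
Every element of the extended affine Weyl group
$\widetilde W=\langle s_0,\ldots,s_l,\pi\rangle$ of type $A_l^{(1)}$, acting
on $\K_l$ as in Proposition \ref{prop:weyl}, commutes with $\partial$.
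\end{theorem}

The proof in \cite{N1} treats $l=1$, $l=2$, $l=3$, even $l\ge4$ and odd
$l\ge5$ separately. It evaluates commutators and Demazure operators on $H_0$
term by term. These computations are displayed for even $l\ge 4$, and the other
cases are left to direct or analogous computation. Nagoya later constructed the
systems, within a larger family, from matrix Lax operators \cite{N2}.
G.~Kuroki \cite{Kuroki} explained the Weyl group action by conjugation with
non-integral powers of the $f_i$. I.~Bobrova \cite[Theorem 3.2]{Bobrova} showed,
again by direct computation, that the equations \eqref{eq1} and \eqref{eq2}
keep their symmetry when no commutation relations are imposed.

Our proof does not compute with $H_0$ itself for $l\ge2$. We use instead a
polynomial $T(\lambda)$ which has $H_0$, up to a central term, as a coefficient.
A single formula (Lemma \ref{lem:cut}) expresses $T$ by two continuants and
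absorbs all questions of operator ordering. Theorem \ref{thm1} then follows by
applying the recurrence once at each end of a path; the parity of $l$ enters
only when a coefficient is read off. Theorem \ref{thm2} reduces to the
invariance of three polynomials in $f_0,f_1,f_2$, which do not depend on the
length of the cycle. The cases $l=2,3$ need no separate treatment. No matrices,
Lax pairs or auxiliary noncommuting variables are used, and no result on the
classical or quantum systems is assumed.

The classical model of this argument is known. For $h=0$, the polynomial $T$ is
the generating function of Veselov and Shabat \cite{VS}, that is, the trace of
the $2\times2$ monodromy matrix of the dressing chain; see the account by
K.~Takasaki \cite[Section 4]{Takasaki}. Its invariance reflects Adler's
description of the B\"acklund transformations as refactorizations of the
monodromy matrix \cite{Adler}. O.~Lipan and C.~Rasinariu \cite{LR} quantized
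this trace by the $R$-matrix method for the autonomous chain of odd period, in
order to construct a Baxter operator. The partial derivatives $D_j$ below are
those used in \cite{N1}. What we add is the identification of Nagoya's ordered
Hamiltonians with a coefficient of $T$, and the resulting proof of both
theorems.

The paper is arranged as follows. Subsection \ref{sec:ham} recalls the
definitions of $H_0$ and $\partial$. We prove Theorem \ref{thm1} in Subsection
\ref{sec:cont} and Theorem \ref{thm2} in Subsection \ref{sec:sym}. To keep the
paper self-contained, we check in the Appendix that the action of
$\widetilde W$ is well defined.

\section{Quantum Painlev\'e systems and continuants}

For $l=1$ we shall also use the generators
\begin{equation}\label{qpx}
q=f_1,\qquad p=f_2,\qquad x=f_0+f_1+f_2^2.
\end{equation}
The relations \eqref{rel1} say exactly that $[p,q]=h$ and that $x$ is central.
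Hence, for every $l$, the algebra $\R_l$ is the enveloping algebra of a
finite-dimensional nilpotent Lie algebra. In particular it is a Noetherian
domain, so $\K_l$ exists. Derivations and automorphisms of $\R_l$ extend
uniquely to $\K_l$, and those of $\K_l$ are determined by their values on the
generators.

\subsection{Hamiltonian}\label{sec:ham}

We recall the notation of \cite{NY,N1}. Let $l\ge2$, and regard $\Gamma$ as a
cycle with edges $\{j,j+1\}$. The fundamental weights are
\begin{equation}
\varpi_i=\sum_{r=1}^l\Bigl(\min\{i,r\}-\frac{ir}{l+1}\Bigr)\alpha_r
\qquad(0\le i\le l+1),
\end{equation}
so that $\varpi_0=\varpi_{l+1}=0$. A proper subset $K\subset\Gamma$ is the
union of its connected components, which are arcs $\{a,a+1,\ldots,b\}$. We let
$f_K$ be the product of $f_af_{a+1}\cdots f_b$ over these arcs, and $\chi(K)$
the sum of $\varpi_a-\varpi_{a+1}+\cdots+(-1)^{b-a}\varpi_b$ over them. Factors
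belonging to different arcs commute. For the whole cycle we put
\begin{equation}\label{fGamma}
f_\Gamma=f_0f_1\cdots f_l+hf_1\cdots f_{l-1}.
\end{equation}
For $d\ge1$, let $S_d$ consist of the $d$-element subsets $K\subset\Gamma$ such
that all components of $\Gamma\setminus K$ have an even number of vertices.

\begin{definition}
The Hamiltonian $H_0$ is given, with $n\ge1$, by
\begin{align*}
H_0&=\tfrac12(f_0f_1+f_1f_0)+\alpha_1f_2 &&(l=1),\\
H_0&=\sum_{K\in S_3}f_K+\sum_{K\in S_1}\chi(\Gamma\setminus K)f_K &&(l=2n),\\
H_0&=\sum_{K\in S_4}f_K+\sum_{K\in S_2}\chi(\Gamma\setminus K)f_K
+\Bigl(\sum_{i=1}^l(-1)^{i-1}\varpi_i\Bigr)^2 &&(l=2n+1).
\end{align*}
\end{definition}

These are the Hamiltonians of \cite{N1}. The cases $l=2,3$ are listed there
separately, with the extra terms $hf_1$ and $hf_1f_2$; here these terms come
from \eqref{fGamma}.

\begin{definition}\label{def:der}
We set $\partial=\frac1h\ad H_0+E$, where $E$ is the derivation with
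$Eh=E\alpha_i=0$ and
\begin{equation}\label{E}
Ef_i=\begin{cases}
\delta_{i,0}k &(l=1,\ 2n),\\[1mm]
-(-1)^i\frac k2f_i+\delta_{i,0}kx_0 &(l=2n+1,\ n\ge1).
\end{cases}
\end{equation}
Here $x_0=f_0+f_2+\cdots+f_{2n}$.
\end{definition}

The derivation $E$ exists. Indeed, adding central elements to the $f_i$ does
not change their commutators, and $Ef_2=0$ when $l=1$. When $l=2n+1\ge3$, the
element $x_0$ is central by \eqref{rel2}, and neighbouring $f_i$ are scaled with
opposite weights.

\subsection{Continuants and the equations of motion}\label{sec:cont}

Let $l\ge2$ and $n=\lfloor l/2\rfloor$, and let $\lambda$ be a central
indeterminate. We give the edge $\{j,j+1\}$ of $\Gamma$ the weight
\[
c_j=\lambda+\varepsilon_j,\qquad
\varepsilon_j=\varpi_j-\varpi_{j+1}
=\frac1{l+1}\sum_{r=1}^l r\alpha_r-\sum_{r=j+1}^l\alpha_r\quad(0\le j\le l).
\]
Then
\begin{equation}\label{eps}
\varepsilon_j-\varepsilon_{j-1}=\alpha_j-\delta_{j,0}k\quad(j\in\Gamma),
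\qquad \sum_{j\in\Gamma}\varepsilon_j=0.
\end{equation}
A \emph{matching} is a set of pairwise disjoint edges, possibly empty. For a
matching $M$, let $c_M$ be the product of its edge weights and $K(M)$ the set of
vertices that it leaves uncovered. We define
\begin{equation}
T=\sum_{M}c_Mf_{K(M)}\in\R_l[\lambda],
\end{equation}
where $M$ runs over the matchings of the cycle $\Gamma$.

\begin{lemma}\label{lem:coef}
The coefficient of $\lambda^{n-1}$ in $T$ differs from $H_0$ by a polynomial in
the $\alpha_i$.
\end{lemma}

\begin{proof}
An arc has a perfect matching only if its number of vertices is even, and the
matching is then unique. So for $d\ge 1$, the map $M\mapsto K(M)$ is a bijection
from the matchings with $d$ uncovered vertices onto $S_d$. Moreover,
$\chi(\Gamma\setminus K(M))$ is the sum of the $\varepsilon_j$ over the edges of
$M$. Hence the matchings with $n-1$ edges contribute the first sum in $H_0$, and
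those with $n$ edges contribute the second. Smaller matchings contribute
nothing. Larger ones cover $\Gamma$, so their contributions contain no $f_i$.
\end{proof}

\begin{example}
For $l=2$ we have
$T=(f_0+f_1+f_2)\lambda+H_0$, where
$H_0=f_0f_1f_2+hf_1+\varepsilon_1f_0+\varepsilon_2f_1+\varepsilon_0f_2$.
\end{example}

For integers $a\le b+1$, the \emph{continuant} $P_{a,b}$ is the corresponding
sum over the matchings of the path $a,a+1,\ldots,b$, where the uncovered $f_j$
are multiplied in increasing order of $j$. Thus $P_{a,a-1}=1$ and $P_{a,a}=f_a$.
Sorting the matchings according to whether the first, or the last, vertex is
covered, we get Euler's recurrence
\begin{equation}\label{rec}
P_{a,b}=f_aP_{a+1,b}+c_aP_{a+2,b}=P_{a,b-1}f_b+c_{b-1}P_{a,b-2}\qquad(a<b).
\end{equation}

The next lemma says that the cycle can be cut at any edge, at the cost of adding
$h$ to the weight of that edge.

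\begin{lemma}\label{lem:cut}
For every integer $i$,
\begin{equation}\label{cut}
T=P_{i,i+l}+(c_{i-1}+h)P_{i+1,i+l-1}.
\end{equation}
\end{lemma}

\begin{proof}
For $K\subset\Gamma$, let $f'_K$ be the product of the $f_j$, $j\in K$, taken in
the order $i,i+1,\ldots,i+l$. We claim that
\begin{equation}\label{order}
f_K=\begin{cases}
f'_K+hf'_{K\setminus\{i,i+l\}}&\text{if $K$ contains both $i$ and $i+l$},\\
f'_K&\text{otherwise}.
\end{cases}
\end{equation}
Let $K\ne\Gamma$. The only noncommuting pair that can occur in different orders
in $f_K$ and $f'_K$ is $f_{i+l},f_i$. If this pair occurs, it appears in $f_K$ as
the factor $f_{i+l}f_i=f_if_{i+l}+h$, which gives \eqref{order}. For $K=\Gamma$,
the claim holds at $i=0$ by \eqref{fGamma}. Its right hand side is unchanged
when $i$ is replaced by $i+1$, because
\[
[f_i,\,f_{i+1}\cdots f_{i+l}]=hf_{i+2}\cdots f_{i+l}-hf_{i+1}\cdots f_{i+l-1}.
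\]

Now substitute \eqref{order} into $T$. The matchings containing the edge
$\{i-1,i\}$ give $c_{i-1}P_{i+1,i+l-1}$. The other matchings are those of the
path $i,\ldots,i+l$. They give $P_{i,i+l}$, and those that leave both ends
uncovered give in addition $hP_{i+1,i+l-1}$.
\end{proof}

\begin{prop}\label{prop:flow}
For $0\le i\le l$,
\begin{equation}\label{flow}
\frac1h[T,f_i]=f_iP_{i+1,i+l-1}-P_{i+2,i+l}f_i
+(\alpha_i-\delta_{i,0}k)P_{i+2,i+l-1}.
\end{equation}
\end{prop}

\begin{proof}
Let $D_j$ be the derivation of $\R_l[\lambda]$ that sends $f_j$ to $1$ and all
other generators to $0$. Then $[\varphi,f_i]=h(D_{i-1}-D_{i+1})\varphi$, since
both sides are derivations in $\varphi$ and agree on the generators. By
\eqref{cut} and \eqref{rec}, $T$ equals $f_jP_{j+1,j+l}$ plus terms not
involving $f_j$. Thus $D_jT=P_{j+1,j+l}$, and
\[
\frac1h[T,f_i]=P_{i,i+l-1}-P_{i+2,i+l+1}.
\]
We expand the first continuant at its left end and the second at its right end:
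\begin{align*}
P_{i,i+l-1}&=f_iP_{i+1,i+l-1}+c_iP_{i+2,i+l-1},\\
P_{i+2,i+l+1}&=P_{i+2,i+l}f_i+c_{i-1}P_{i+2,i+l-1}.
\end{align*}
Subtracting and using \eqref{eps}, we obtain \eqref{flow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $h$ and the $\alpha_i$ are central, $\partial$ annihilates them. For $l=1$,
the relations \eqref{rel1} show that $\frac1h\ad H_0$ sends $f_0,f_1,f_2$ to
\[
f_0f_2+f_2f_0-\alpha_1,\qquad -f_1f_2-f_2f_1+\alpha_1,\qquad f_1-f_0,
\]
respectively. Adding $Ef_i$ gives \eqref{eq0}.

Let $l\ge2$. By Lemma \ref{lem:coef}, $\frac1h[H_0,f_i]$ is the coefficient of
$\lambda^{n-1}$ in \eqref{flow}. Listing the matchings of a path with at most two
uncovered vertices, we find
\begin{align*}
P_{a+1,a+2m-1}&=\lambda^{m-1}\sum_{r=1}^m f_{a+2r-1}+\cdots,\\
P_{a+1,a+2m}&=\lambda^m+\lambda^{m-1}\Bigl(\sum_{1\le r\le s\le m}
f_{a+2r-1}f_{a+2s}+\sum_{r=1}^m\varepsilon_{a+2r-1}\Bigr)+\cdots,
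\end{align*}
where the dots denote lower powers of $\lambda$.

For $l=2n$, the three continuants in \eqref{flow} have $2n-1$, $2n-1$ and $2n-2$
vertices. The coefficient is therefore the right hand side of \eqref{eq1} minus
$\delta_{i,0}k$, as required.

For $l=2n+1$, they have $2n$, $2n$ and $2n-1$ vertices. The coefficient consists
of the first line of \eqref{eq2} and, by \eqref{eps}, the terms
\[
-\sum_{r=1}^n(\alpha_{i+2r}-\delta_{i+2r,0}k)f_i
+(\alpha_i-\delta_{i,0}k)\sum_{r=1}^nf_{i+2r}.
\]
After we add $Ef_i$, the terms containing $k$ explicitly sum to
\[
k\Bigl(\sum_{r=0}^n\delta_{i+2r,0}-\frac{(-1)^i}2\Bigr)f_i=\frac k2f_i,
\]
because the sum over $r$ is $1$ for even $i$ and $0$ for odd $i$. This proves
\eqref{eq2}.
\end{proof}

\subsection{Affine Weyl group symmetry}\label{sec:sym}

We now recall the action of $\widetilde W$ from \cite{N1}. For $l\ge 2$, let
$(a_{ij})$ be the Cartan matrix of type $A_l^{(1)}$. Put $u_{i,i\pm1}=\pm1$, and
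$u_{ij}=0$ for $j\neq i\pm1$, so that $[f_i,f_j]=hu_{ij}$.

\begin{prop}\label{prop:weyl}
The following formulas define automorphisms of $\K_l$ that fix $h$.

(1) For $l=1$, $\pi$ interchanges $f_0$ with $f_1$ and $\alpha_0$ with
$\alpha_1$, and $\pi(f_2)=-f_2$. Further, $s_0=\pi s_1\pi^{-1}$ and
\begin{gather*}
s_1(f_0)=f_0+f_2\frac{\alpha_1}{f_1}+\frac{\alpha_1}{f_1}f_2
-\frac{\alpha_1^2}{f_1^2},\qquad s_1(f_1)=f_1,\qquad
s_1(f_2)=f_2-\frac{\alpha_1}{f_1},\\
s_1(\alpha_0)=\alpha_0+2\alpha_1,\qquad s_1(\alpha_1)=-\alpha_1.
\end{gather*}

(2) For $l\ge2$,
\[
s_i(f_j)=f_j+u_{ij}\frac{\alpha_i}{f_i},\quad
s_i(\alpha_j)=\alpha_j-a_{ij}\alpha_i,\quad
\pi(f_j)=f_{j+1},\quad\pi(\alpha_j)=\alpha_{j+1}.
\]
These automorphisms satisfy the defining relations of $\widetilde W$. In
particular, $s_i=\pi^{i-1}s_1\pi^{1-i}$.
\end{prop}

The verification is in the Appendix. All these automorphisms fix $k$. We extend
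them to $\K_l[\lambda]$ by fixing $\lambda$.

\begin{prop}\label{prop:inv}
For $l=1$ we have $s_1(H_0)=H_0$. For $l\ge2$ we have $s_1(T)=T$.
\end{prop}

\begin{proof}
Let $l=1$. In the generators \eqref{qpx}, $s_1$ fixes $x$ and $q$, and it
interchanges $p$ and $p'=p-\alpha_1q^{-1}$. Since $p^2q+qp^2=2pqp$, we have
\[
(x-q)q-H_0=pqp-\alpha_1p=pqp'=p'qp.
\]
Hence $H_0$ is fixed.

Let $l\ge2$. The sequence $\varepsilon_0,\ldots,\varepsilon_l$ is determined by
its sum $0$ and its successive differences $\alpha_1,\ldots,\alpha_l$. Applying
$s_1$ changes the differences to
$-\alpha_1,\alpha_1+\alpha_2,\alpha_3,\ldots,\alpha_l$. So $s_1$ interchanges
$c_0$ and $c_1=c_0+\alpha_1$, and fixes $c_2,\ldots,c_l$. It follows that $s_1$
fixes $P_{1,1}=f_1$, and that
\begin{align*}
s_1(P_{1,2})&=f_1(f_2+\alpha_1f_1^{-1})+c_0=f_1f_2+c_1=P_{1,2},\\
s_1(P_{0,1})&=(f_0-\alpha_1f_1^{-1})f_1+c_1=f_0f_1+c_0=P_{0,1},\\
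s_1(P_{0,2})&=P_{0,1}(f_2+\alpha_1f_1^{-1})+c_0(f_0-\alpha_1f_1^{-1})
=P_{0,1}f_2+c_1f_0=P_{0,2}.
\end{align*}
For $3\le b\le l$, the coefficients $f_b$ and $c_{b-1}$ of the second recurrence
in \eqref{rec} are fixed by $s_1$. By induction, $P_{0,b}$ and $P_{1,b}$ are
fixed for $1\le b\le l$. Therefore $T=P_{0,l}+(c_l+h)P_{1,l-1}$ is fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The rotation $\pi$ permutes the equations of Theorem \ref{thm1} (the last
equation of \eqref{eq0} is multiplied by $-1$). So $\pi$ commutes with
$\partial$. Since $\pi$ and $s_1$ generate $\widetilde W$, it remains to treat
$s_1$.

By Proposition \ref{prop:inv} and Lemma \ref{lem:coef}, $s_1(H_0)-H_0$ is
central. Hence $s_1$ commutes with $\frac1h\ad H_0$.

Finally we check that $s_1E=Es_1$ on the generators. Both sides vanish on $h$ and
the $\alpha_i$. If $l=1$, both sides vanish on $q$ and $p$ and send $x$ to $k$.
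If $l=2n$, then $E(\alpha_1f_1^{-1})=0$, and both sides send $f_j$ to
$\delta_{j,0}k$. If $l=2n+1\ge3$, then $s_1(x_0)=x_0$ and
$E(\alpha_1f_1^{-1})=-\frac k2\alpha_1f_1^{-1}$. Since $u_{1j}\ne0$ only for the
even indices $j=0,2$, both sides send $f_j$ to
$-(-1)^j\frac k2s_1(f_j)+\delta_{j,0}kx_0$.
\end{proof}

\appendix
\section{Appendix: Properties of $s_i$ and $\pi$}

\begin{proof}[Proof of Proposition \ref{prop:weyl}]
The map $\pi$ preserves \eqref{rel1} and \eqref{rel2}, and $\pi^{l+1}=1$. The
formulas for $s_i$ are those of $\pi^{i-1}s_1\pi^{1-i}$, so it is enough to
construct $s_1$.

We first check the defining relations of $\R_l$. For $l=1$, $s_1$ fixes $x$ and
$q$, and $[p-\alpha_1q^{-1},q]=h$. For $l\ge2$, put $y=\alpha_1f_1^{-1}$. Then
$[y,f_j]=-hu_{1j}\alpha_1f_1^{-2}$, and so
\[
[f_j+u_{1j}y,\ f_m+u_{1m}y]=[f_j,f_m].
\]
Since $\ad f_1$ is locally nilpotent on $\R_l$, the powers of $f_1$ form an Ore
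set. Thus $s_1$ defines an endomorphism of $\R_l[f_1^{-1}]$. Its square fixes the
generators, so it is an involution, and it extends to $\K_l$.

We now have $s_i^2=\pi^{l+1}=1$ and $\pi s_i=s_{i+1}\pi$, which are all the
relations for $l=1$. Let $l\ge2$. The action on the $\alpha_m$ is the usual
reflection representation, so we only consider the $f_m$. Write
$A=\alpha_if_i^{-1}$ and $B=\alpha_jf_j^{-1}$. If $j\ne i,i\pm1$, then both
$s_is_j$ and $s_js_i$ send $f_m$ to $f_m+u_{im}A+u_{jm}B$. If $j=i+1$, then
\begin{align*}
s_is_js_i(f_m)&=f_m+u_{im}(A+s_is_jA)+u_{jm}\,s_iB,\\
s_js_is_j(f_m)&=f_m+u_{im}\,s_jA+u_{jm}(B+s_js_iB).
\end{align*}
Put $a=\alpha_i$, $b=\alpha_j$ and $w=f_if_j$. From $s_i(f_j)=f_i^{-1}(w+a)$ and
$s_j(f_i)=(w-b)f_j^{-1}$ we obtain
\begin{align*}
s_jA&=(a+b)f_j(w-b)^{-1},& s_is_jA&=bf_i^{-1}(w+a)(w-b)^{-1},\\
s_iB&=(a+b)(w+a)^{-1}f_i,& s_js_iB&=a(w+a)^{-1}(w-b)f_j^{-1}.
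\end{align*}
The identity $a(w-b)+b(w+a)=(a+b)w$ now gives $A+s_is_jA=s_jA$ and
$B+s_js_iB=s_iB$. Hence $s_is_js_i=s_js_is_j$.
\end{proof}

\end{document}
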